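\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[a4paper, total={15cm, 23cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\peq{\preccurlyeq}
\def\sle{\sqsubseteq}
\def\cone{\mathrm{cone}_{\Phi}}
\def\df{\mathrm{def}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\scrT{\mathscr{T}}

\numberwithin{equation}{section}

\begin{document}

\title{Containment of Cone Types and Ultra Low Elements in Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parkinson and Yau proved that each cone type $T$ in a Coxeter group has a unique shortest representative $m_T$, and that $m_T$ is a suffix of every element with cone type $T$. In this article we show that $m_T$ is a suffix of $w$ if and only if the cone type of $w$ is contained in $T$. We also determine $m_T$ explicitly: the base of the inversion set of $m_T^{-1}$ is the set of boundary roots of $T$. These results prove two conjectures of Parkinson and Yau, and hold in arbitrary rank. They are the case $n=0$ of a theorem on \textit{$n$-cone types}, in which up to $n$ cancellations are permitted. As applications we obtain a filtration of each finitely generated Coxeter group by finite Garside shadows, starting at the smallest one, and the minimal automaton for the words that are within $2n$ letters of being reduced.
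\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with length function $\ell$. The \textit{cone type} of $w\in W$ is the set
$$
T(w)=\{v\in W\mid \ell(wv)=\ell(w)+\ell(v)\}.
$$
The cone types are the states of the minimal automaton recognising the reduced words of $(W,S)$, and by the work of Brink and Howlett~\cite{BH:93} there are finitely many of them when $S$ is finite. In \cite[Theorem~1]{PY:22}, Parkinson and Yau proved (for finite $S$) that each cone type $T$ has a unique shortest representative $m_T$, and that
$$
T(w)=T\quad\Longrightarrow\quad \text{$m_T$ is a suffix of $w$}.
$$
The elements $g_T=m_T^{-1}$ are called the \textit{gates} of $W$, and the set of gates is denoted by~$\Gamma$.

There has been much progress since. Przytycki and Yau~\cite{PrY:24} gave a second proof of this theorem and showed that $\Gamma$ is closed under join. Hence $\Gamma$ is the smallest Garside shadow, which settled \cite[Conjecture~1]{PY:22} and \cite[Conjecture~1]{HNW:16}. Yau~\cite{Yau:24} then identified the join-irreducible gates. In the parallel theory of Shi arrangements, Dyer, Fishel, Hohlweg and Mark~\cite{DFHM:24} extended a theorem of Shi~\cite{Shi:87} by showing, for all $n$, that each region of the $n$-Shi arrangement has a unique shortest element, and that these elements are the $n$-low elements of~\cite{DH:16}.

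Two further conjectures were made in \cite{PY:22}, and to our knowledge both have remained open. The first \cite[\S4.5]{PY:22} says that containment of cone types is governed by the weak order on their gates. The second \cite[Conjecture~2]{PY:22} says that $g_T$ can be read off from the walls bounding~$T$. In this paper we prove both conjectures for all Coxeter systems, and we extend them to a family of generalised cone types.

To state the results we need some notation (see Section~\ref{sec:prelim} for details). The set $S$ may be infinite unless stated otherwise. We write $\peq$ for the right weak order, $\Phi(x)$ for the inversion set of $x$, and $\Phi^1(x)=\{\beta\in\Phi^+\mid \ell(s_\beta x)=\ell(x)-1\}$ for its \textit{base}. The set of positive roots in the nonnegative span of $A\subseteq\Phi^+$ is $\cone(A)$. The set $\partial X$ of \textit{boundary roots} of $X\subseteq W$ consists of the positive roots whose walls separate an element of $X$ from an adjacent element outside~$X$.

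Our first result turns the implication above into an equivalence (see Corollary~\ref{cor:containment}).

\begin{thm1}\label{thm:main1}
Let $T$ be a cone type and let $w\in W$. The following are equivalent:
\begin{enumerate}
\item $T(w)\subseteq T$;
\item $\partial T\subseteq\Phi(w^{-1})$;
\item $m_T$ is a suffix of $w$.
\end{enumerate}
In particular, $g\mapsto T(g^{-1})$ is an order isomorphism from $(\Gamma,\peq)$ to the set of cone types ordered by reverse containment.
\end{thm1}

The last statement is the conjecture of \cite[\S4.5]{PY:22}. The equivalence of (1) and (3) was known when $m_T$ lies in a finite standard parabolic subgroup \cite[\S2.3]{PY:22}.

Following \cite{PY:22}, an element $x$ is \textit{ultra low} if for each $\beta\in\Phi^1(x)$ there is $v\in W$ with $\Phi(x)\cap\Phi(v)=\{\beta\}$. Our second result is a formula for the gate (see Theorem~\ref{thm:ultralow}).

\begin{thm1}\label{thm:main2}
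For every cone type $T$ we have
$$
\Phi^1(g_T)=\partial T\quad\text{and}\quad \Phi(g_T)=\cone(\partial T).
$$
The gates of $W$ are precisely the ultra low elements.
\end{thm1}

This proves \cite[Conjecture~2]{PY:22}, which had been verified in rank~$3$, for right-angled groups, and for complete Coxeter graphs (see \cite[\S6]{PY:22}). It also allows one to recognise cone types among all subsets of $W$ (see Corollary~\ref{cor:recognition}).

\begin{cor1}\label{cor:main3}
A set $T\subseteq W$ is a cone type if and only if $T$ is convex, $e\in T$, and $\cone(\partial T)$ is the inversion set of an element of $W$.
\end{cor1}

The Shi arrangement is the first of the $n$-Shi arrangements, and it turns out that cone types belong to a similar family. For $n\in\mathbb{N}$ we define the \textit{$n$-cone type} of $w$ to be
$$
T_n(w)=\{v\in W\mid \ell(wv)\geq \ell(w)+\ell(v)-2n\},
$$
so that $T_0(w)=T(w)$. We prove the following (see Corollary~\ref{cor:ncone}).

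\begin{thm1}\label{thm:main4}
Let $n\in\mathbb{N}$ and let $T$ be an $n$-cone type. There is a unique element $m_T\in W$ such that, for all $w\in W$,
$$
T_n(w)\subseteq T\quad\Longleftrightarrow\quad\text{$m_T$ is a suffix of $w$}.
$$
It is the unique shortest element with $n$-cone type $T$. If $T=T_n(w)$ and $T\neq W$ then
$$
\Phi(m_T^{-1})=\cone\big(\partial T_0(w)\cup\cdots\cup\partial T_n(w)\big).
$$
\end{thm1}

Let $\Gamma_n$ be the set of $x\in W$ such that $x^{-1}$ is the shortest element with its given sequence of $k$-cone types, $0\leq k\leq n$. Let $\cL_n(W,S)$ be the language of words $(s_1,\ldots,s_p)$ with $\ell(s_1\cdots s_p)\geq p-2n$. We obtain the following (see Theorems~\ref{thm:garside} and~\ref{thm:automaton}), which extends the theorem of Przytycki and Yau from $n=0$ to all~$n$.

\begin{thm1}\label{thm:main5}
The sets $\Gamma=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ are Garside shadows with union $W$, and every element of $\Gamma_n$ is $n$-low. If $S$ is finite and nonempty then each $\Gamma_n$ is finite, and the minimal automaton recognising $\cL_n(W,S)$ has $|\Gamma_0|+\cdots+|\Gamma_n|$ accept states.
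\end{thm1}

The earlier proofs that $m_T$ exists use refinements of partitions~\cite{PY:22} or modifications of paths in rank~$2$ residues~\cite{PrY:24}. Our approach is to follow the function $v\mapsto|\Phi(x)\cap\Phi(v)|$ as $x$ descends along a covering relation of the \textit{Bruhat} order. Such a step may change the cone type, but we can decide when it preserves a containment of cone types, and this is why the stronger statement is the easier one to prove. Our length comparisons have a precedent in \cite[Lemma~2.4]{PY:22}, and the device of reflecting an element of a cone type in a wall occurs in the proof of join closure in~\cite{PrY:24}. The base of an inversion set is also the main tool of~\cite{DFHM:24}. Beyond standard facts, the proofs of Theorems~\ref{thm:main1}, \ref{thm:main2} and~\ref{thm:main4} use only Dyer's result that the base spans the inversion set. In particular, we do not assume that $m_T$ exists.

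Section~\ref{sec:prelim} contains background, and Section~\ref{sec:ncone} develops $n$-cone types and their boundary roots. In Section~\ref{sec:gates} we prove the central result, Theorem~\ref{thm:gate}. Section~\ref{sec:classical} treats the case $n=0$, and Section~\ref{sec:garside} gives the applications to Garside shadows and automata. There we also show by example that Garside partitions need not be convex, contrary to an expectation in \cite[\S4.1]{PY:22}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation, mostly following \cite{PY:22}, and state the results that we use. General references are \cite{AB:08,BB:05} for Coxeter groups and \cite{DDH:15,DH:16,HNW:16} for low elements and Garside shadows. We write $\mathbb{N}=\{0,1,2,\ldots\}$.

\subsection{Coxeter groups and root systems}

Let $(W,S)$ be a Coxeter system with identity $e$, and let $d(x,y)=\ell(x^{-1}y)$. The metric $d$ is invariant under left multiplication. We write $x\peq y$, and call $x$ a \textit{prefix} of $y$, if $\ell(y)=\ell(x)+d(x,y)$. We call $x$ a \textit{suffix} of $y$ if $x^{-1}\peq y^{-1}$. In the poset $(W,\peq)$ each nonempty subset $X$ has a meet $\bigwedge X$, and each bounded subset has a join~$\bigvee X$.

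Let $\Phi$ be the root system of the standard geometric representation, with simple roots $\alpha_s$ ($s\in S$) and positive roots $\Phi^+$. Let $s_\beta$ be the reflection in $\beta$. The \textit{inversion set} of $x$ is $\Phi(x)=\{\beta\in\Phi^+\mid x^{-1}\beta<0\}$. The \textit{half-spaces} of $\beta\in\Phi^+$ are
$$
H_\beta^+=\{x\in W\mid\beta\notin\Phi(x)\}\quad\text{and}\quad H_\beta^-=\{x\in W\mid\beta\in\Phi(x)\},
$$
and they are interchanged by left multiplication by $s_\beta$. We say that $\beta$ \textit{separates} two elements if they lie in different half-spaces of $\beta$, and that $x$ \textit{borders} $\beta$ if $s_\beta x=xs$ for some $s\in S$. The set of \textit{final roots} of $x$ is $\Phi^0(x)=\{\beta\in\Phi(x)\mid \text{$x$ borders $\beta$}\}$.

The following facts are standard (see \cite[Chapters~1, 3 and~4]{BB:05}), and we often use them without comment.

\begin{prop}\label{prop:basics}
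Let $x,y\in W$ and $\beta\in\Phi^+$.
\begin{enumerate}
\item The integer $\ell(s_\beta x)-\ell(x)$ is odd, and it is negative if and only if $\beta\in\Phi(x)$.
\item The number of roots separating $x$ and $y$ is $d(x,y)$. In particular $|\Phi(x)|=\ell(x)$, and if $x$ borders $\beta$ then $\beta$ is the only root separating $x$ and $s_\beta x$.
\item We have $x\peq y$ if and only if $\Phi(x)\subseteq\Phi(y)$.
\item If $\beta\in\Phi(x)$ then $\beta\in\Phi^0(p)$ for some $p\peq x$.
\end{enumerate}
\end{prop}

We also need the following well-known form of (1).

\begin{lem}\label{lem:reflect}
If $\beta\in\Phi^+$ does not separate $x$ and $y$, then $d(x,s_\beta y)\geq d(x,y)+1$.
\end{lem}

\begin{proof}
Choose $\epsilon\in\{1,-1\}$ with $\gamma=\epsilon x^{-1}\beta>0$. The roots $x^{-1}\beta$ and $y^{-1}\beta$ have the same sign, so $(x^{-1}y)^{-1}\gamma=\epsilon y^{-1}\beta>0$. Hence $s_\gamma x^{-1}y=x^{-1}s_\beta y$ is longer than $x^{-1}y$.
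\end{proof}

We say that $z$ lies \textit{between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$. By Proposition~\ref{prop:basics}(2) this is equivalent to
\begin{equation}\label{eq:between}
\Phi(x)\cap\Phi(y)\subseteq\Phi(z)\subseteq\Phi(x)\cup\Phi(y).
\end{equation}
A subset of $W$ is \textit{convex} if it contains every element lying between two of its elements.

\subsection{The base of an inversion set}

The sets $\Phi^1(x)$ and $\cone(A)$ were defined in the introduction. Note that $\Phi^0(x)\subseteq\Phi^1(x)\subseteq\Phi(x)$, and that $A\subseteq\Phi(y)$ implies $\cone(A)\subseteq\Phi(y)$ by linearity.

\begin{thm}[{\cite[Lemma~1.7]{Dye:19}; see also \cite[Proposition~4.6]{DH:16}}]\label{thm:dyer}
For all $x\in W$ we have $\Phi(x)=\cone(\Phi^1(x))$.
\end{thm}

The rank plays no role here, since $x$ lies in a standard parabolic subgroup of finite rank. Combining the theorem with Proposition~\ref{prop:basics}(3) gives the following.

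\begin{cor}\label{cor:dyer}
If $\Phi^1(x)\subseteq\Phi(y)$ then $x\peq y$.
\end{cor}

A root $\beta\in\Phi^+$ \textit{dominates} $\alpha\in\Phi^+$ if $H_\beta^-\subseteq H_\alpha^-$. Let $\cE_n$ be the set of positive roots dominating at most $n$ other positive roots. If $S$ is finite then $\cE_n$ is finite, by \cite[Theorem~2.8]{BH:93} for $n=0$ and by \cite[Corollary~3.9]{Fu:12} in general. An element $x$ is \textit{$n$-low} if $\Phi^1(x)\subseteq\cE_n$, and $L_n$ denotes the set of $n$-low elements. Since $\Phi^1(x)$ determines $x$, the set $L_n$ is finite when $S$ is finite.

\subsection{Garside shadows and partitions}

A \textit{Garside shadow} is a set $B$ with $S\subseteq B\subseteq W$ that contains all suffixes of its elements and the joins of all its bounded subsets. Each $x\in W$ then has a greatest prefix $\pi_B(x)$ lying in $B$, and the fibres of $\pi_B$ form the \textit{Garside partition} of~$B$.

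Let $D_L(x)=\{s\in S\mid\ell(sx)<\ell(x)\}$. A partition of $W$ is \textit{regular} if, whenever $x$ and $y$ lie in one part, we have $D_L(x)=D_L(y)$ and the elements $sx$ and $sy$ lie in one part for each $s\in S\backslash D_L(x)$. It is \textit{gated} if each part has a least element under $\peq$ (its \textit{gate}), and \textit{convex} if each part is convex.

\section{$n$-cone types}\label{sec:ncone}

In this section we express containment of $n$-cone types as a preorder on $W$, and we describe their boundary roots. From now on $n\in\mathbb{N}$ is fixed but arbitrary.

\subsection{A preorder on $W$}

For $x,v\in W$ let $(x|v)=|\Phi(x)\cap\Phi(v)|$. By Proposition~\ref{prop:basics}(2) we have
\begin{equation}\label{eq:gromov}
2(x|v)=\ell(x)+\ell(v)-d(x,v).
\end{equation}
Thus $(x|v)$ is the Gromov product based at $e$, and
$$
T_n(x^{-1})=\{v\in W\mid (x|v)\leq n\}.
$$

\begin{defn}
We write $x\sle_n y$ if $(x|v)\leq(y|v)$ for all $v\in W$ with $(y|v)\leq n$. We write $x\sim_n y$ if both $x\sle_n y$ and $y\sle_n x$.
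\end{defn}

Equivalently, $x\sle_n y$ if and only if $T_k(y^{-1})\subseteq T_k(x^{-1})$ for all $0\leq k\leq n$. So $\sle_n$ is reflexive and transitive, and $x\peq y$ implies $x\sle_n y$. Apart from a trivial case, the containment for $k=n$ implies all the others.

\begin{prop}\label{prop:single}
Let $x,y\in W$.
\begin{enumerate}
\item We have $T_n(x^{-1})=W$ if and only if $\ell(x)\leq n$.
\item If $\ell(x)>n$, then $x\sle_n y$ if and only if $T_n(y^{-1})\subseteq T_n(x^{-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because the maximum of $(x|v)$ over $v\in W$ is $(x|x)=\ell(x)$.

For (2), suppose that $T_n(y^{-1})\subseteq T_n(x^{-1})$, but that $(y|v)\leq n$ and $(y|v)<(x|v)$ for some $v$. The containment gives $(x|v)\leq n$. Let $v=v_0,v_1,\ldots,v_r=x$ be a geodesic in the Cayley graph. By~\eqref{eq:gromov},
$$
2(x|v_i)-2(y|v_i)=\ell(x)-\ell(y)+d(y,v_i)-d(x,v_i).
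$$
At each step $d(x,v_i)$ decreases by $1$ and $d(y,v_i)$ decreases by at most $1$. So this quantity never decreases, and $(y|v_i)<(x|v_i)$ for all $i$. Now $(x|v_i)$ changes by at most $1$ at each step, and it runs from a value at most $n$ to $\ell(x)>n$. Hence $(x|v_i)=n+1$ for some $i$. Then $v_i\in T_n(y^{-1})\backslash T_n(x^{-1})$, a contradiction. The other implication is immediate.
\end{proof}

\subsection{Boundary roots}

In the terminology of Section~\ref{sec:prelim}, the set of boundary roots of $X\subseteq W$ is
$$
\partial X=\{\beta\in\Phi^+\mid\text{some $v\in X$ borders $\beta$ and has $s_\beta v\notin X$}\}.
$$

\begin{defn}
The set of \textit{$n$-boundary roots} of $x\in W$ is $\partial_n(x)=\bigcup_{k=0}^n\partial T_k(x^{-1})$.
\end{defn}

By definition, $x\sim_n y$ implies $\partial_n(x)=\partial_n(y)$. For $n=0$ the following lemma is essentially \cite[Theorem~2.6]{PY:22}.

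\begin{lem}\label{lem:boundary}
Let $x\in W$ and $\beta\in\Phi^+$. The following are equivalent:
\begin{enumerate}
\item $\beta\in\partial_n(x)$;
\item $\beta\in\Phi(x)$, and there is $v\in H_\beta^+$ bordering $\beta$ with $(x|v)\leq n$;
\item there is $u\in W$ with $\beta\in\Phi(x)\cap\Phi(u)$ and $(x|u)\leq n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ borders $\beta$ then $\Phi(v)$ and $\Phi(s_\beta v)$ differ only in $\beta$. Thus $(x|s_\beta v)>(x|v)$ if and only if $\beta\in\Phi(x)$ and $v\in H_\beta^+$, and then $(x|s_\beta v)=(x|v)+1$. This shows that (1) and (2) are equivalent, and that (2) implies (3) with $u=s_\beta v$.

Given $u$ as in (3), choose $p\peq u$ with $\beta\in\Phi^0(p)$ and let $v=s_\beta p$. Then $v$ borders $\beta$ and $\Phi(v)\subseteq\Phi(u)\backslash\{\beta\}$, so (2) holds.
\end{proof}

\section{Gates of $n$-cone types}\label{sec:gates}

In this section we show that $\{y\in W\mid x\sle_n y\}$ always has a least element in the weak order, and we compute this element. We first give two ways of shortening an element of this set without leaving the set.

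\subsection{Reflecting in a root of the base}

\begin{lem}\label{lem:cover}
Let $y\in W$, $\beta\in\Phi^1(y)$ and $v\in H_\beta^+$. Define $k\in\mathbb{N}$ by $\ell(s_\beta v)=\ell(v)+2k+1$. Then:
\begin{enumerate}
\item $(y|v)\leq(s_\beta y|v)$, with equality if $v$ borders $\beta$;
\item $(s_\beta y|s_\beta v)=(y|v)+k$;
\item $(x|s_\beta v)\leq(x|v)+k$ for all $x\in H_\beta^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y'=s_\beta y$, so that $\ell(y')=\ell(y)-1$ and $y'\in H_\beta^+$. We use \eqref{eq:gromov} throughout.

(1) We have $2(y'|v)-2(y|v)=d(y,v)-d(y',v)-1$. This is nonnegative by Lemma~\ref{lem:reflect}, as $\beta$ does not separate $v$ and $y'$. If $v$ borders $\beta$ then $d(y,v)=d(y',s_\beta v)\leq d(y',v)+1$, and so it is zero.

(2) Since $d(y',s_\beta v)=d(y,v)$, we have
$$
2(y'|s_\beta v)=(\ell(y)-1)+(\ell(v)+2k+1)-d(y,v)=2(y|v)+2k.
$$

(3) Lemma~\ref{lem:reflect} gives $d(x,s_\beta v)\geq d(x,v)+1$. Hence
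\[
2(x|s_\beta v)\leq\ell(x)+(\ell(v)+2k+1)-(d(x,v)+1)=2(x|v)+2k.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:firstmove}
If $x\sle_n y$ and $\beta\in\Phi^1(y)\backslash\Phi(x)$, then $x\sle_n s_\beta y$.
\end{prop}

\begin{proof}
Let $u\in W$ with $(s_\beta y|u)\leq n$. We must show that $(x|u)\leq(s_\beta y|u)$.

If $u\in H_\beta^+$ then $(y|u)\leq(s_\beta y|u)\leq n$ by Lemma~\ref{lem:cover}(1). Since $x\sle_n y$, it follows that $(x|u)\leq(y|u)\leq(s_\beta y|u)$.

Otherwise $u=s_\beta v$ with $v\in H_\beta^+$. Let $k$ be as in Lemma~\ref{lem:cover}. Part (2) of the lemma gives $(y|v)=(s_\beta y|u)-k\leq n$, and so $(x|v)\leq(y|v)$. By part (3),
\[
(x|u)\leq(x|v)+k\leq(y|v)+k=(s_\beta y|u).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:secondmove}
Let $\beta\in\Phi^1(x)$. Then $x\sle_n s_\beta x$ if and only if $\beta\notin\partial_n(x)$.
\end{prop}

\begin{proof}
Let $x'=s_\beta x$. Suppose that $\beta\notin\partial_n(x)$, and let $u\in W$ with $(x'|u)\leq n$. We claim that $u\in H_\beta^+$. If not, choose $p\peq u$ with $\beta\in\Phi^0(p)$ and let $v=s_\beta p$. Then $v\in H_\beta^+$ borders $\beta$, and $v\peq u$. By Lemma~\ref{lem:cover}(1) we have $(x|v)=(x'|v)\leq(x'|u)\leq n$. So $\beta\in\partial_n(x)$ by Lemma~\ref{lem:boundary}, a contradiction. This proves the claim, and now Lemma~\ref{lem:cover}(1) gives $(x|u)\leq(x'|u)$. Thus $x\sle_n x'$.

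Conversely, suppose that $\beta\in\partial_n(x)$, and let $v$ be as in Lemma~\ref{lem:boundary}(2). Lemma~\ref{lem:cover}(2) applies with $k=0$ and gives $(x'|s_\beta v)=(x|v)\leq n$, whereas $(x|s_\beta v)=(x|v)+1$. So $x\sle_n x'$ fails.
\end{proof}

\subsection{Boundary roots under containment}

We now use these two propositions to show that $x\sle_n y$ forces the $n$-boundary roots of $x$ to be inversions of~$y$.

\begin{lem}\label{lem:star}
If $x\sle_n y$ and $z$ lies between $x$ and $y$, then $x\sle_n z$.
\end{lem}

\begin{proof}
By induction along a geodesic from $y$ to $x$ through $z$, we may assume that $d(y,z)=1$. Then $z=s_\beta y$, where $y$ borders $\beta$ and $\beta$ separates $x$ and $y$. If $\beta\notin\Phi(y)$ then $y\peq z$, and so $x\sle_n y\sle_n z$. If $\beta\in\Phi(y)$ then $\beta\in\Phi^1(y)\backslash\Phi(x)$, and Proposition~\ref{prop:firstmove} applies.
\end{proof}

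\begin{prop}\label{prop:persist}
If $x\sle_n y$ then $\partial_n(x)\subseteq\Phi(y)$.
\end{prop}

\begin{proof}
Let $\beta\in\partial_n(x)$. Then $\beta\in\Phi(x)$, so we may choose $p\peq x$ with $\beta\in\Phi^0(p)$. Since $(p|u)\leq(x|u)$ for all $u$, Lemma~\ref{lem:boundary}(3) shows that $\beta\in\partial_n(p)$. Also $p\sle_n x\sle_n y$.

Suppose that $\beta\notin\Phi(y)$. As $\Phi(s_\beta p)=\Phi(p)\backslash\{\beta\}$, the element $s_\beta p$ lies between $p$ and $y$ by~\eqref{eq:between}. Then $p\sle_n s_\beta p$ by Lemma~\ref{lem:star}, contradicting Proposition~\ref{prop:secondmove}.
\end{proof}

\subsection{The gate theorem}

We can now prove the central result of the paper.

\begin{thm}\label{thm:gate}
Let $x\in W$. There is a unique $g\in W$ such that, for all $y\in W$, the following are equivalent:
\begin{enumerate}
\item $x\sle_n y$;
\item $\partial_n(x)\subseteq\Phi(y)$;
\item $g\peq y$.
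\end{enumerate}
Moreover $g\peq x$ and $g\sim_n x$, and we have $\Phi^1(g)\subseteq\partial_n(x)$ and $\Phi(g)=\cone(\partial_n(x))$.
\end{thm}

\begin{proof}
Let $g$ be an element of minimal length subject to $x\sle_n g$. If $\beta\in\Phi^1(g)$ then $s_\beta g$ is shorter than $g$, so $x\sle_n s_\beta g$ fails. By transitivity, $g\sle_n s_\beta g$ also fails. The first failure gives $\beta\in\Phi(x)$ by Proposition~\ref{prop:firstmove}, and the second gives $\beta\in\partial_n(g)$ by Proposition~\ref{prop:secondmove}.

Thus $\Phi^1(g)\subseteq\Phi(x)$, and so $g\peq x$ by Corollary~\ref{cor:dyer}. Hence $g\sim_n x$, and therefore
\begin{equation}\label{eq:base}
\Phi^1(g)\subseteq\partial_n(g)=\partial_n(x).
\end{equation}

Now (1) implies (2) by Proposition~\ref{prop:persist}, and (2) implies (3) by \eqref{eq:base} and Corollary~\ref{cor:dyer}. If (3) holds then $x\sle_n g\sle_n y$, which is (1). The element $g$ is unique because it is the least element of $\{y\in W\mid x\sle_n y\}$. Finally, taking $y=g$ gives $\partial_n(x)\subseteq\Phi(g)$. With \eqref{eq:base} and Theorem~\ref{thm:dyer} this yields $\Phi(g)=\cone(\partial_n(x))$.
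\end{proof}

\begin{defn}
We write $\pi_n(x)$ for the element $g$ of Theorem~\ref{thm:gate}. The elements of $\Gamma_n=\{\pi_n(x)\mid x\in W\}$ are the \textit{$n$-gates} of $W$.
\end{defn}

By Theorem~\ref{thm:gate}, $\pi_n(x)$ is the least element of the $\sim_n$-class of $x$. So this definition of $\Gamma_n$ agrees with the one in the introduction, and $x\in\Gamma_n$ if and only if $\pi_n(x)=x$. We now deduce Theorem~\ref{thm:main4}.

\begin{cor}\label{cor:ncone}
Let $T=T_n(x^{-1})$. Put $m_T=e$ if $T=W$, and $m_T=\pi_n(x)^{-1}$ otherwise. Then $T_n(m_T)=T$, and $T_n(w)\subseteq T$ if and only if $m_T$ is a suffix of $w$. If $T\neq W$ then $\Phi(m_T^{-1})=\cone(\partial_n(x))$.
\end{cor}

\begin{proof}
The case $T=W$ is trivial. If $T\neq W$ then, by Proposition~\ref{prop:single}, we have $T_n(w)\subseteq T$ if and only if $x\sle_n w^{-1}$. Now apply Theorem~\ref{thm:gate} with $y=w^{-1}$.
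\end{proof}

The uniqueness statements in Theorem~\ref{thm:main4} follow, since a proper suffix of an element is strictly shorter than it.

The $n$-gates can also be characterised in terms of roots. For $n=0$ the equivalence of (1) and (3) below is proved in \cite[\S4.5]{PY:22}.

\begin{prop}\label{prop:characterise}
For $x\in W$ the following are equivalent:
\begin{enumerate}
\item $x\in\Gamma_n$;
\item $\Phi^1(x)\subseteq\partial_n(x)$;
\item $\Phi^0(x)\subseteq\partial_n(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{thm:gate} shows that (1) implies (2), and clearly (2) implies (3). Suppose that (1) fails, so that $g=\pi_n(x)$ is a proper prefix of $x$. Then $g\peq s_\beta x$ for some $\beta\in\Phi^0(x)$. Thus $\beta\notin\Phi(g)$. Since $\partial_n(x)\subseteq\Phi(g)$, condition (3) fails.
\end{proof}

\section{Cone types and ultra low elements}\label{sec:classical}

In this section we take $n=0$ and prove Theorems~\ref{thm:main1} and~\ref{thm:main2} and Corollary~\ref{cor:main3}. Here $x\sle_0 y$ means $T(y^{-1})\subseteq T(x^{-1})$. If $T=T(x^{-1})$ then $\partial_0(x)=\partial T$ and $\pi_0(x)=g_T=m_T^{-1}$. In particular $\Gamma_0=\Gamma$.

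\subsection{The poset of cone types}

\begin{cor}\label{cor:containment}
For each cone type $T$ and each $y\in W$ we have
$$
T(y^{-1})\subseteq T\quad\Longleftrightarrow\quad\partial T\subseteq\Phi(y)\quad\Longleftrightarrow\quad g_T\peq y.
$$
In particular, for cone types $T$ and $T'$ we have $T'\subseteq T$ if and only if $g_T\peq g_{T'}$.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:gate} with $n=0$. For the second, take $y=g_{T'}$.
\end{proof}

Joins in the weak order correspond to intersections of cone types \cite[Proposition~1.19]{PY:22}. We can now give the counterpart for meets.

\begin{cor}
Let $X\subseteq W$ be nonempty and let $z=\bigwedge X$. Then $T(z^{-1})$ is the smallest cone type containing $T(x^{-1})$ for all $x\in X$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:containment}, a cone type $T$ contains all of these sets if and only if $g_T\peq x$ for all $x\in X$. This is equivalent to $g_T\peq z$, and hence to $T(z^{-1})\subseteq T$.
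\end{proof}

\subsection{Ultra low elements}

By Lemma~\ref{lem:boundary}, an element $x$ is ultra low if and only if $\Phi^1(x)\subseteq\partial_0(x)$.

\begin{thm}\label{thm:ultralow}
For $x\in W$ the following are equivalent:
\begin{enumerate}
\item $x\in\Gamma$;
\item $x$ is ultra low;
\item $\Phi^1(x)=\partial T(x^{-1})$.
\end{enumerate}
Thus $\Phi^1(g_T)=\partial T$ and $\Phi(g_T)=\cone(\partial T)$ for every cone type $T$.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:characterise}. Conditions (2) and (3) are equivalent because $\partial_0(x)\subseteq\Phi^1(x)$ for all $x$. This inclusion is \cite[Corollary~2.7]{PY:22}, and we recall the argument. If $\beta\in\partial_0(x)$ then $\beta\in\Phi(x)$, and there is $v\in H_\beta^+$ bordering $\beta$ with $(x|v)=0$. Hence
$$
\ell(x)+\ell(v)=d(x,v)=d(s_\beta x,s_\beta v)\leq\ell(s_\beta x)+\ell(v)+1,
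$$
which forces $\ell(s_\beta x)=\ell(x)-1$. The last statement follows from (3) and Theorem~\ref{thm:dyer}.
\end{proof}

\begin{rem}
For $n\geq1$ the inclusion $\Phi^1(g)\subseteq\partial_n(g)$ can be strict for an $n$-gate $g$. In type $\mathsf{A}_2$ the longest element $g$ has $\partial_1(g)=\Phi^+$, while $\Phi^1(g)$ consists of the two simple roots.
\end{rem}

\begin{cor}\label{cor:recognition}
A set $T\subseteq W$ is a cone type if and only if $T$ is convex, $e\in T$, and $\cone(\partial T)=\Phi(g)$ for some $g\in W$. In this case $g=g_T$.
\end{cor}

\begin{proof}
A cone type contains $e$ and is convex by \eqref{eq:between}, and it satisfies the third condition with $g=g_T$ by Theorem~\ref{thm:ultralow}.

Conversely, let $T$ satisfy the three conditions. We claim that $T=\bigcap_{\beta\in\partial T}H_\beta^+$. Let $\beta\in\partial T$, and let $v\in T$ border $\beta$ with $s_\beta v\notin T$. If $\beta$ separated $v$ from some $u\in T$ then $s_\beta v$ would lie between $v$ and $u$, contradicting convexity. So $T$ lies in one half-space of $\beta$, which is $H_\beta^+$ because $e\in T$. On the other hand, if $u\notin T$ then a geodesic from $e$ to $u$ leaves $T$ at some step, and the root crossed at this step lies in $\partial T\cap\Phi(u)$. This proves the claim.

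By linearity, $u^{-1}$ sends every root of $\partial T$ to a positive root if and only if it does so for every root of $\cone(\partial T)=\Phi(g)$. Hence $T=\{u\in W\mid(g|u)=0\}=T(g^{-1})$.
\end{proof}

\section{Garside shadows and automata}\label{sec:garside}

In this section we return to arbitrary $n$ and prove Theorem~\ref{thm:main5}. We use the following consequence of~\eqref{eq:gromov}, valid for $x,v\in W$ and $s\in S$:
\begin{equation}\label{eq:translate}
2(sx|sv)=2(x|v)+\big(\ell(sx)-\ell(x)\big)+\big(\ell(sv)-\ell(v)\big).
\end{equation}

\subsection{The $n$-gates form a Garside shadow}

For $n=0$, closure under suffix is due to Parkinson and Yau~\cite{PY:22}, and closure under join to Przytycki and Yau~\cite{PrY:24}. The corresponding theorem for the sets $L_n$ is due to Dyer~\cite{Dye:22}.

\begin{thm}\label{thm:garside}
The set $\Gamma_n$ is a Garside shadow containing all elements of length at most $n+1$. We have $\Gamma_n\subseteq\Gamma_{n+1}$ and $\Gamma_n\subseteq L_n$. In particular, $\Gamma_n$ is finite if $S$ is finite.
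\end{thm}

\begin{proof}
We use Proposition~\ref{prop:characterise} and Lemma~\ref{lem:boundary}(3) throughout. If $\ell(x)\leq n+1$ then taking $u=x$ shows that $\partial_n(x)=\Phi(x)$, and so $x\in\Gamma_n$. In particular $S\subseteq\Gamma_n$. Since $\partial_n(x)\subseteq\partial_{n+1}(x)$ we have $\Gamma_n\subseteq\Gamma_{n+1}$. If $\beta\in\Phi(x)\cap\Phi(u)$ then every root dominated by $\beta$ also lies in $\Phi(x)\cap\Phi(u)$. Thus $\partial_n(x)\subseteq\cE_n$ for all $x$, and so $\Gamma_n\subseteq L_n$.

Let $X\subseteq\Gamma_n$ be bounded and let $z=\bigvee X$. For $x\in X$ we have $x\sle_n z\sle_n\pi_n(z)$, so $x=\pi_n(x)\peq\pi_n(z)$ by Theorem~\ref{thm:gate}. Hence $z\peq\pi_n(z)\peq z$, and $z\in\Gamma_n$.

For closure under suffix it is enough to show that $sx\in\Gamma_n$ whenever $x\in\Gamma_n$ and $s\in D_L(x)$. Let $\beta\in\Phi^0(sx)$. As $\Phi(x)=\{\alpha_s\}\sqcup s\Phi(sx)$, we have $s\beta\in\Phi^0(x)$. So there is $u$ with $s\beta\in\Phi(u)$ and $(x|u)\leq n+1$. Then $\beta\in\Phi(sx)\cap\Phi(su)$, and $(sx|su)\leq(x|u)\leq n+1$ by~\eqref{eq:translate}. Thus $\beta\in\partial_n(sx)$, as required.
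\end{proof}

\begin{exa}
In type $\tilde{\mathsf{A}}_2$ we have $\Gamma_0=L_0$ (see \cite[\S4.4]{PY:22}), but $\Gamma_1\neq L_1$. To see this, let $S=\{r,s,t\}$, $\theta=\alpha_s+\alpha_t$, $\delta=\alpha_r+\theta$ and $\beta=\theta+\delta$. The element $x=stsr$ has $\Phi(x)=\{\alpha_s,\theta,\alpha_t,\beta\}$ and $\beta\in\Phi^0(x)$. We have $\Phi(st)\cap\Phi(ts)=\{\theta\}$ and $\Phi(strs)\cap\Phi(tsrt)=\{\theta,\beta\}$, so $\theta,\beta\in\cE_1$ and $x\in L_1$. If $\beta\in\Phi(u)$ then $\theta\in\Phi(u)$, because $W$ fixes $\delta$, and then $\alpha_s$ or $\alpha_t$ lies in $\Phi(u)$. Thus $(x|u)\geq3$. So $\beta\notin\partial_1(x)$, and $x\notin\Gamma_1$.
\end{exa}

\subsection{The $n$-cone type partition}

Let $\scrT_n$ be the partition of $W$ into $\sim_n$-classes. Thus $\scrT_0$ is the cone type partition of~\cite{PY:22}.

\begin{prop}\label{prop:partition}
The partition $\scrT_n$ is regular, convex and gated, and it is the Garside partition of~$\Gamma_n$.
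\end{prop}

\begin{proof}
By Theorem~\ref{thm:gate} the partition is gated, and its parts are the fibres of $\pi_n$. If $b\in\Gamma_n$ and $b\peq x$ then $b\sle_n\pi_n(x)$, and so $b\peq\pi_n(x)$. Hence $\pi_n=\pi_{\Gamma_n}$.

Let $x\sim_n y$, which is to say that $\min\{(x|v),n+1\}=\min\{(y|v),n+1\}$ for all $v$. Taking $v\in S$ shows that $D_L(x)=D_L(y)$. If $s\notin D_L(x)$ then, by~\eqref{eq:translate}, the differences $(sx|sv)-(x|v)$ and $(sy|sv)-(y|v)$ are equal and nonnegative. So $sx\sim_n sy$, and $\scrT_n$ is regular.

Now let $z$ lie between $x$ and $y$. Then $x\sle_n z$ by Lemma~\ref{lem:star}. If $(x|v)\leq n$ then $(y|v)\leq n$, so $\Phi(y)\cap\Phi(v)\subseteq\partial_n(y)=\partial_n(x)\subseteq\Phi(x)$ by Lemma~\ref{lem:boundary}. By~\eqref{eq:between} it follows that $\Phi(z)\cap\Phi(v)\subseteq\Phi(x)\cap\Phi(v)$. Hence $z\sle_n x$, and $\scrT_n$ is convex.
\end{proof}

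In \cite[\S4.1]{PY:22} it is suggested that all Garside partitions are convex. This is not the case.

\begin{exa}
Let $S=\{r,s,t\}$, where $s$ and $t$ commute and $rs$ and $rt$ have infinite order. The set $B=\{e,r,s,t,st,rst\}$ is closed under suffix. Each bounded subset of $B$ lies in $\{e,s,t,st\}$ or in $\{e,r,rst\}$, and both of these sets are closed under join. So $B$ is a Garside shadow. We have $\pi_B(rs)=\pi_B(rt)=r$, yet the element $rst$ lies between $rs$ and $rt$ and has $\pi_B(rst)=rst$.
\end{exa}

\subsection{The minimal automaton recognising $\cL_n(W,S)$}

Assume now that $S$ is finite and nonempty. As in \cite{PY:22}, an automaton consists of a set of accept states, a start state, a dead state $\dagger$, and a transition function $\mu$.

\begin{thm}\label{thm:automaton}
The minimal automaton recognising $\cL_n(W,S)$ has accept states $(k,g)$ with $0\leq k\leq n$ and $g\in\Gamma_k$, start state $(n,e)$, and transition function
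$$
\mu((k,g),s)=\begin{cases}
(k,\pi_k(sg))&\text{if $s\notin D_L(g)$}\\
(k-1,\pi_{k-1}(sg))&\text{if $s\in D_L(g)$ and $k>0$}\\
\dagger&\text{if $s\in D_L(g)$ and $k=0$.}
\end{cases}
$$
\end{thm}

\begin{proof}
For a word $a$ with $|a|$ letters representing $\bar a\in W$, define the \textit{defect} $\df(a)=(|a|-\ell(\bar a))/2\in\mathbb{N}$. Then $\cL_n(W,S)$ is the set of words of defect at most $n$, and \eqref{eq:gromov} gives
\begin{equation}\label{eq:defect}
\df(ab)=\df(a)+\df(b)+(\bar a^{-1}|\bar b).
\end{equation}
By the Myhill--Nerode Theorem (see \cite[Theorem~1.2.9]{Eps:92}), the states of the minimal automaton are the sets $Q(a)=\{b\mid ab\in\cL_n(W,S)\}$. The start state is given by the empty word, and the letter $s$ sends $Q(a)$ to $Q(as)$.

Let $R(k,x)=\{b\mid\df(b)+(x|\bar b)\leq k\}$. By \eqref{eq:defect} we have $Q(a)=R(n-\df(a),\bar a^{-1})$. This is empty (the dead state) if $\df(a)>n$, and it is an accept state otherwise. By appending copies of $(s,s)$ to a reduced word, we see that each element of $W$ is represented by words of every defect. So the accept states are exactly the sets $R(k,x)$ with $0\leq k\leq n$ and $x\in W$.

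The set $R(k,x)$ determines $k$, as the largest defect of its words. For $0\leq j\leq k$ it also determines $T_j(x^{-1})$, as the set of elements represented by its words of defect $k-j$. Conversely these data determine $R(k,x)$. Hence $R(k,x)=R(k',x')$ if and only if $k=k'$ and $x\sim_k x'$, and so $(k,g)\mapsto R(k,g)$ is a bijection from the stated pairs to the accept states.

Finally, given $(k,g)$, choose $a$ with $\bar a=g^{-1}$ and $\df(a)=n-k$. By \eqref{eq:defect} we have $Q(as)=R(k-(g|s),sg)$. Since $(g|s)$ is $1$ if $s\in D_L(g)$ and $0$ otherwise, the formula for $\mu$ follows.
\end{proof}

\end{document}
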